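\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\bf F}}
\newcommand{\Ql}{\overline{\bf Q}_\ell}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\A}{{\bf A}^1}
\newcommand{\PP}{{\bf P}^1}
\newcommand{\Kl}{{\rm Kl}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Sw}{{\rm Sw}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\hd}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip}

\begin{document}
\title{$L$-Functions for Symmetric Products of Kloosterman Sums\\ in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\bigskip
We determine the Kloosterman sheaf of rank $n$ over $\F_q$ as a representation of the decomposition group at $\infty$, for all $n$ and $q$. From this we obtain the degree, the bad factors and the functional equation of the $L$-function of its $k$-th symmetric product. The sign of the functional equation is given in closed form for odd $q$, and is reduced to quadratic Gauss sums for even $q$. When $n$ is a power of the characteristic $p$ and $p\nmid k$, we also determine the $p$-adic Newton polygon.

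\sect{0. Introduction}

Let $\F_q$ be a finite field of characteristic $p$, with algebraic closure $\F$. Fix a prime $\ell\neq p$, an isomorphism $\Ql\cong{\bf C}$, and a nontrivial additive character $\psi$ of $\F_p$, extended to all finite fields by the trace. (Other additive characters give the same $L$-functions below.) For $n\geq2$, Deligne [D1] constructed a lisse sheaf $\Kl_n$ on $\Gm$, of rank $n$ and weight $n-1$, whose trace at $t\in\F_Q^*$ is
$$(-1)^{n-1}\sum_{x_1\cdots x_n=t,\ x_i\in\F_Q}\psi(x_1+\cdots+x_n).$$
For $k\geq1$ put $L_k(T)=L(\Gm,\Sym^k\Kl_n,T)$ and $\omega=k(n-1)+1$. Let $\iota:\Gm\to\PP$ be the inclusion. Then
$$L_k(T)=P_0(T)P_\infty(T)M(T)/B(T).$$
Here $P_x=\det(1-F_xT,(\Sym^k\Kl_n)^{I_x})$ is the bad factor at $x$. The polynomial $M=\det(1-FT,H^1(\PP,\iota_*\Sym^k\Kl_n))$ is pure of weight $\omega$ by [D2], and $B$ comes from $H^0$ and $H^2$. Cohomology is always taken over $\F$.

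Two of these factors are known from [FW2], by arguments valid for every $p$. We have $P_0=\prod_{0\leq i\leq k(n-1)/2}(1-q^iT)^{m_i}$, where $m_i$ is the coefficient of $x^i$ in $(1-x)\prod_{a=1}^{n-1}\frac{1-x^{k+a}}{1-x^a}$. We have $B=(1-q^{(\omega-1)/2}T)(1-q^{(\omega+1)/2}T)$ if $p=2$, $n$ is odd and $k$ is even, and $B=1$ otherwise.

Fu and Wan [FW1] computed $\deg L_k$ when $(n,p)=1$, and $P_\infty$ when $n|(q-1)$. For $n=2$ and odd $p$ they later found the sign of the functional equation of $M$ [FW3]. The case $n=p=2$ was studied in [Y] and [FSY], and the case $n=p=3$ in [Q]. Recently Gao [G] described the image of inertia at $\infty$ for odd $p$ dividing $n$, and deduced $\deg L_k$. As far as we know, this leaves open the degree in characteristic $2$, the factor $P_\infty$ and the degree of $M$ when $p|n$, and the sign for general $n$. We treat these questions with no hypothesis on $n$, $k$ or $q$.

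Write $n=dr$, where $r$ is a power of $p$ and $(d,p)=1$. Put
$$N=d(r+1),\qquad e_m=(r^{2m+1}+1)/(r+1)\quad(m\geq0).$$
A {\it type over} $c\in\F^*$ is a function $j:\{y\in\F: y^d=c\}\to{\bf Z}_{\geq0}$ with sum $k$. We take $c=1$ unless we say otherwise. Put $S_m(j)=\sum_yj(y)y^{e_m}$. Call $j$ {\it balanced} if $S_m(j)=0$ for all $m$. Otherwise let $m(j)$ be the least $m$ with $S_m(j)\neq0$.

Consider $n$ variables $x_{y,a}$ ($y\in\mu_d$, $1\leq a\leq r$). A monomial has type $j$ if its degree in $x_{y,1},\ldots,x_{y,r}$ is $j(y)$ for each $y$. There are $n_j=\prod_y\binom{j(y)+r-1}{r-1}$ of these. Let $\Omega_k$ be the complex span of the monomials of balanced type. Fix a generator $\zeta$ of $\mu_d$, and define a substitution $\tau$ by
$$\tau x_{y,a}=x_{\zeta y,a}\quad(y\neq\zeta^{-1}),\qquad \tau x_{\zeta^{-1},a}=(-1)^ne^{2\pi ia/(r+1)}x_{1,a}.$$

When $r>1$, fix an even $\sigma>0$ such that $R=r^{2\sigma}\equiv1$ (mod $N$), with $(R-1)/N$ even if $p$ is odd. For $a\in\F_R$ and $y\in\mu_d$, choose $\xi$ with $\xi^{r+1}=y$, and put $a_y=\bigl(\sum_{i=0}^{\sigma-1}(-1)^i(\xi a)^{r^{2i}}\bigr)^{r+1}$. This does not depend on $\xi$, and it lies in $\F_r$ if $p=2$. Define
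$$Z_{a,y}(X)=\begin{cases}(1-X)^r&\text{if }a_y=0,\\ (1-X^p)^{r/p}&\text{if $a_y\neq0$ and $p$ is odd},\\ (1-\psi(\Tr_{\F_r/\F_2}a_y)X^2)^{r/2}&\text{if $a_y\neq0$ and $p=2$},\end{cases}$$
$$b_k=\frac1R\sum_{a\in\F_R}\ \sum_{j\ \rm balanced}\ \prod_{y\in\mu_d}[X^{j(y)}]\,Z_{a,y}(X)^{-1},\eqno(0.1)$$
where $[X^i]$ denotes the coefficient of $X^i$.

\hd{Theorem 0.1.} Suppose $p|n$. Then
$$\deg L_k=\frac1N\Biggl(\binom{k+n-1}{k}-b_k+\sum_{j\ \rm unbalanced}\frac{n_j}{r^{2m(j)+1}}\Biggr),\qquad \deg P_\infty=\dim\Omega_k^\tau-\frac{\dim\Omega_k-b_k}{N}.$$

\bigskip
With $r=1$ and $b_k=\dim\Omega_k$, these become the formulas of [FW1]. For odd $p$ the first formula recovers the degree computed in [G]. The degree $\delta$ of $M$ is now known in all cases.

Let $\rho$ denote the quadratic character of any finite field, with $\rho=1$ if $p=2$. Put $G(\chi)=-\sum_{x\in\F_q^*}\chi(x)\psi(x)$ and $g=G(\rho)$. Using the Jacobi symbol, define
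$$\alpha=\begin{cases}\rho(2^{n-1}n)g^{n-1}&(p\text{ odd},\ r=1),\\ \rho(-2^n)g^{n-2}&(p\text{ odd},\ r>1),\end{cases}\qquad
\alpha=\begin{cases}(\frac qn)q^{(n-1)/2}&(p=2,\ r=1),\\ (\frac q{r+1})q^{(n-2)/2}&(p=2,\ r>1).\end{cases}$$

A {\it configuration} is a multiset $z=\{(z_1,a_1),\ldots,(z_k,a_k)\}$ with $z_i\in\F^*$, $1\leq a_i\leq r$ and $z_1^d=\cdots=z_k^d$. It has a type over $z_1^d$, for which $S_m(z)=\sum z_i^{e_m}$. Put $\langle z\rangle=z_1\cdots z_k$. The group $\F^*$ scales the $z_i$, and we call its orbits {\it classes}. The stabilizer of $z$ is $\mu_{d(z)}$ for a common divisor $d(z)$ of $d$ and $k$. By Hilbert's Theorem 90, a class defined over $\F_Q$ contains a configuration defined over $\F_Q$.

When $r>1$, define $h_i(y,s)$ for $y\in\F_Q^*$ and $s\in\F_Q$ in terms of quadratic Gauss sums:
$$\sum_{i\geq0}h_i(y,s)X^i=\exp\Biggl(-\sum_{l\geq1}\frac{(\rho(y)^nX)^l}{l}\sum_{x\in\F_{Q^l}}\psi\Bigl(sx-\frac{x^{r+1}}{dy}\Bigr)\Biggr).$$
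Put
$$A(Q)=\frac1{Q(Q-1)}\sum_{c\in\F_Q^*}\sum_{s\in\F_Q}\sum_j\prod_yh_{j(y)}(y,s).$$
Here $j$ runs over the balanced types over $c$ that are invariant under $y\mapsto y^Q$. The product has one factor for each orbit of this map on the roots of $y^d=c$, computed over the field $\F_Q(y)$. Define $A'(Q)$ in the same way with unbalanced types.

\hd{Theorem 0.2.} (1) Suppose $(n,p)=1$. Then
$$P_\infty(T)=\prod\bigl(1-\rho(\langle z\rangle)^{n-1}(\alpha^kT)^f\bigr).$$
The product is over the Frobenius orbits of balanced classes with $(n-1)k/d(z)$ even. Here $f$ is the length of the orbit, $z$ is a representative defined over $\F_{q^f}$, and $\rho$ is taken on $\F_{q^f}$.

(2) Suppose $p|n$. Then
$$P_\infty(T)=\exp\Bigl(-\sum_{l\geq1}A(q^l)\frac{(\alpha^kT)^l}{l}\Bigr).$$
Its reciprocal roots are $q^{k(n-1)/2}$ times roots of unity of order dividing $\log_pR$, so the first $\log_pR$ terms determine it. If $\F_R\subset\F_q$, then $P_\infty$ is a power of $1-q^{k(n-1)/2}T$.

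\bigskip
Let $Y_k$ be the finite set of configurations $z$ for which the first nonzero term of the sequence $(-1)^mS_m(z)$, $m\geq0$, equals $1$. Let $c_k$ be the number of eigenvalues $\lambda\neq1$ of $\tau$ on $\Omega_k$, and let $\Delta_k=\prod_{\lambda\neq1}(1-\lambda)$. Define $\Delta_k'$ likewise, using all forms of degree $k$. These are positive integers prime to $p$.

\hd{Theorem 0.3.} We have $M(T)=\varepsilon\,(q^{\omega/2}T)^\delta M(1/(q^\omega T))$, where $\varepsilon$ is as follows.

(1) If $n$ is odd or $k$ is even, then $\varepsilon=1$.

(2) If $n$ is even, $k$ is odd and $p$ is odd, then
$$\varepsilon=(-1)^\delta\,{\rm sgn}(F,Y_k)\ \rho\Bigl((-1)^{c_k/2}\Delta_k\prod_{z\in Y_k}(-1)^{(k-1)/2}\langle z\rangle\Bigr),$$
where ${\rm sgn}(F,Y_k)$ is the sign of the permutation of $Y_k$ given by Frobenius.

(3) If $n$ is even, $k$ is odd and $p=2$, then $\varepsilon=(-1)^{\deg P_0+\nu}\bigl(\frac q{\Delta_k'}\bigr)$. Here $\nu$ is the order of vanishing at $T=q^{-\omega/2}$ of the polynomial $\exp\bigl(\sum_{l\geq1}A'(q^l)(q\alpha^kT)^l/l\bigr)$.

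\bigskip
For $n=2$, part (2) is the main theorem of [FW3]. Fu and Wan [FW1] also asked for the $p$-adic Newton polygon of $M$. We find it in the following case, in which $P_\infty=B=1$ and so $M=L_k/P_0$.

\hd{Theorem 0.4.} Suppose $n$ is a power of $p$ and $p\nmid k$. Then all $q$-adic slopes of the polynomial $L_k$ are integers, and the multiplicity of the slope $i$ is the coefficient of $x^i$ in
$$\prod_{a=1}^{n-1}\frac{1-x^{k+a}}{1-x^{a+1}}.$$

\hd{Remarks.} The case $n=p=2$ of Theorem 0.4 is due to Haessig [H], who used modular forms. In higher rank we know only of lower bounds: Haessig and Sperber [HS] gave one when $(n,p)=1$ and no type is balanced, and Wei and Yang [WY] gave one for infinite symmetric powers.

Our results fall short in two places. Theorem 0.3 (3) reduces the sign to quadratic Gauss sums, but it is not a closed formula. We say nothing about the Newton polygon outside the range of Theorem 0.4.

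Here are two examples. For $q=2$ and $n=k=4$, the theorems give $\deg L_k=6$, $P_\infty=1+64T$ and $M=1$. For $q=3$, $n=6$ and $k=3$, they give $\deg L_k=8$, $P_\infty=1$, $\delta=2$ and $\varepsilon=1$. Both agree with a direct evaluation of the coefficient of $T$ in $L_k$, which in the second case gives $M=1+4\cdot3^7T+3^{16}T^2$.

\bigskip
The local monodromy at $\infty$ is determined in \S1. Theorems 0.1 and 0.2 are deduced in \S2, and Theorem 0.3 in \S3. Theorem 0.4 is proved in \S4, which is independent of the other sections.

\sect{1. Local monodromy at $\infty$}

We write $\cL_\psi(f)$ and $\cL_\chi$ for the sheaves with trace functions $\psi(f)$ and $\chi$. We write $\lambda^{\deg}$ for the geometrically constant sheaf with Frobenius $\lambda$, and $[m]$ for the $m$-th power map. In \S\S1--3, slopes and Swan conductors refer to the ramification at $\infty$. For $r>1$, let $\cW$ be the lisse sheaf of rank $r$ on $\Gm$ with stalks
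$$\cW_y=H^1_c\bigl(\A,\cL_\psi(x-x^{r+1}/(dy))\bigr).$$
Put
$$\cG=\begin{cases}[n]_*(\cL_\psi(ny)\otimes\cL_\rho^{n-1})\otimes\alpha^{\deg}&\text{if }r=1,\\ [d]_*(\cW\otimes\cL_\rho^n)\otimes\alpha^{\deg}&\text{if }r>1.\end{cases}$$

\hd{Theorem 1.1.} For all $n\geq2$ and all $q$, the sheaves $\Kl_n$ and $\cG$ are isomorphic as representations of the decomposition group $D_\infty$.

\bigskip
For $r=1$ this fixes the unramified twist in Theorem 1.1 of [FW1]; compare [FW3], Theorem 2.1 and Remark 2.3. For $r>1$, representations of this shape and their local constants were studied by Imai and Tsushima [IT]. As in [G], the comparison on inertia uses Katz's rigidity theorem. We then use a local constant to fix the translation and the twist.

Let $\cA$ be lisse on $\Gm$ over $\F_q$ and tame at $0$. The characters of $I_0$ occurring in $\cA$ fall into Frobenius orbits. An orbit of length $f$ comes from a sheaf $\cL_\chi$, with $\chi$ a character of $\F_{q^f}^*$. Let $\Gamma(\cA)$ be the product of the corresponding Gauss sums $G(\chi)$, taken over $\F_{q^f}$ and with multiplicity. Let $\chi_\cA$ be the character with $\det\cA\cong\cL_{\chi_\cA}$ on $I_0$. Put
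$$C(\cA)=\frac{\det(F,H^1_c(\Gm,\cA))}{\det(F,H^2_c(\Gm,\cA))},\qquad E(\cA)=\frac{C(\cA)}{\Gamma(\cA)}.$$

\hd{Lemma 1.2.} (1) $E(\cA)$ depends only on $\cA|_{D_\infty}$, and $E(\cA\otimes\lambda^{\deg})=\lambda^{\Sw(\cA)}E(\cA)$.

(2) For $(m,p)=1$ put $\Pi_m=\Gamma([m]_*\Ql)$. Then
$$\Gamma([m]_*\cA)=\chi_\cA(m)^{-1}\Pi_m^{\rk\cA}\,\Gamma(\cA),\qquad E([m]_*\cA)=\chi_\cA(m)\Pi_m^{-\rk\cA}E(\cA).$$
Moreover $\Pi_m=(\frac qm)q^{(m-1)/2}$ if $m$ is odd, and $\Pi_m=\rho(2^{m-1}m)g^{m-1}$ if $p$ is odd.

(3) Direct image from $\F_{q^f}$ to $\F_q$ multiplies $E(\cA)$ by $(-1)^{(f-1)\Sw(\cA)}$.

(4) Let $\phi(u)$ be a polynomial with leading term $au^e$, where $e$ is odd and prime to $p$. Let $\cT$ be lisse on $\Gm$ and tame at $0$ and $\infty$, with $\det\cT=\cL_\chi\otimes\lambda^{\deg}$. Then
$$E(\cL_\psi(\phi)\otimes\cT)=E(\cL_\psi(\phi))^{\rk\cT}\chi(ea)^{-1}\lambda^e.$$
If $\phi$ has only terms of odd degree, then $E(\cL_\psi(\phi))=q^{(e-1)/2}$.

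\hd{Proof.} (1) Laumon's product formula ([L] 3.2.1.1), for the form $dt/t$, expresses $C(\cA)$ through the local constants at $0$ and $\infty$. The tame constant at $0$ equals $\Gamma(\cA)$, up to a factor depending only on $\rk\cA$ and $\chi_\cA$ ([D3] \S5). The character $\chi_\cA$ can be read off at $\infty$. This proves the first claim. The second holds because the Euler characteristic of $\cA$ is $-\Sw(\cA)$.

(3) The Hasse--Davenport lifting formula shows that $\Gamma$ is unchanged. The determinant $C$ acquires the sign of a cyclic permutation of $f$ blocks.

(4) By [DH] 4.6, twisting a wildly ramified character by a tame virtual representation of rank $0$ has local constant equal to the determinant of that representation at a fixed element. Here the element is $(\pm u\phi'(u))^{\pm1}$. Since $e$ is odd, the signs are fixed by the case $\phi=au$, where $C(\cL_\psi(au)\otimes\cL_\chi)=\chi(a)^{-1}G(\chi)$. For the last claim, the cup product composed with $u\mapsto-u$ is a perfect alternating form on $H^1_c(\A,\cL_\psi(\phi))$.

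(2) The formula for $\Gamma$ is the inductivity in rank $0$ of the local constant at $0$ [D3], that is, the Hasse--Davenport product formula. The formula for $E$ follows, since $C$ is unchanged by $[m]_*$. For odd $m$, Frobenius permutes the $\mu_m$-eigenlines of $H^1_c(\A,\cL_\psi(x^m))$. By Zolotarev's lemma its determinant is $(\frac qm)\Pi_m$, and by (4) it is $q^{(m-1)/2}$. For odd $p$, use quadratic reciprocity and $\Pi_{2m}=\rho(2)^{m-1}g^m\Pi_m$.

\bigskip
Suppose $r>1$. The substitution $x\mapsto sx$ shows that the pull-back of $\cG$ by $t=cs^N$ extends to a lisse sheaf $\bigoplus_{y^d=c}V_y$ on the affine $s$-line, where
$$(V_y)_s=H^1_c\bigl(\A,\cL_\psi(sx-x^{r+1}/(dy))\bigr)\otimes(\rho(y)^n\alpha)^{\deg}.\eqno(1.1)$$
The group $\mu_{r+1}$ acts on $H^1_c(\A,\cL_\psi(ax^{r+1}))$ by the sum of its nontrivial characters. Hence $\cG$ is tame at $0$, and a suitable generator of tame inertia acts by $\tau$. This last statement also holds for $r=1$.

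We shall use the following consequence of Herbrand's theorem. A cover of the $s$-line given by a separable additive polynomial of degree $D$ has $1$ as its only break. So a sheaf whose pull-back has all slopes equal to $\lambda>1$ has all slopes equal to
$$1+(\lambda-1)/D.\eqno(1.2)$$

The next lemma rests on completing the square, as in Pink's argument recalled in [K3].

\hd{Lemma 1.3.} Suppose $r>1$.

(1) On the cover $s=b+y^{r-1}b^{r^2}$ we have $V_y\cong\cL_\psi(dyb^{r+1})\otimes(V_y)_0$. In particular, all slopes of $V_y$ equal $1+1/r$.

(2) Put $\pi(v)=v(1-v^{(R-1)/N})^N$ and $\varphi(z)=d\sum_{m=0}^{\sigma-1}(-1)^mz^{e_m}$. Let $\cT$ be the tame sheaf on $\Gm$ with stalks $\cT_z=(V_z)_0$. Then over $\pi^{-1}(\Gm)$ we have
$$\pi^*\cG\cong\cG^\flat:=[d]_*(\cL_\psi(\varphi)\otimes\cT).$$

\hd{Proof.} Write $\equiv$ for equality modulo terms $h^r-h$. Such terms do not change $\cL_\psi$. Note that $d^r=d$ in $\F_p$.

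(1) The translation $x\mapsto x+dyb^r$ turns $sx-x^{r+1}/(dy)$ into
$$-\frac{x^{r+1}}{dy}+bx-(bx)^r+dyb^{r+1}\equiv-\frac{x^{r+1}}{dy}+dyb^{r+1}.$$
The slopes follow from (1.2).

(2) The fibre product of $\pi$ and $[d]$ is the $z$-line, with $v=z^d$ and $y=z\kappa^{r+1}$, where $\kappa=1-z^{(R-1)/(r+1)}$. The pull-back of $\cW\otimes\cL_\rho^n\otimes\alpha^{\deg}$ has stalks $(V_z)_\kappa$. Put $b=\sum_{i=0}^{\sigma-1}(-1)^iz^{(r^{2i}-1)/(r+1)}$. Since $\sigma$ is even, $b+z^{r-1}b^{r^2}=\kappa$, so the translation in (1) applies. We have
$$zb^{r+1}=\sum_{0\leq i,i'<\sigma}(-1)^{i+i'}z^{(r^{2i}+r^{2i'+1})/(r+1)}.$$
The $\sigma-m$ terms with $i'-i=m$ are $\equiv(-1)^mz^{e_m}$. The $\sigma-m-1$ terms with $i-i'=m+1$ are $\equiv-(-1)^mz^{e_m}$. Thus $dzb^{r+1}\equiv\varphi(z)$.

\hd{Proof of Theorem 1.1.} The sheaf $\Kl_n$ is unipotent at $0$, and its Mellin transform gives $C(\Kl_n\otimes\cL_\chi)=G(\chi)^n$. So $E(\Kl_n\otimes\cL_\chi)=1$ for all $\chi$. We claim that $E(\cG\otimes\cL_\chi)=1$ too.

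For $r=1$, Lemma 1.2 gives $E(\cG\otimes\cL_\chi)=\alpha/\Pi_n=1$. Let $r>1$. For any character $\chi_1$, the space $H^1_c(\Gm,\cW\otimes\cL_{\chi_1})$ is a line, and
$$C(\cW\otimes\cL_{\chi_1})=\sum_{y\neq0}\sum_x\chi_1(y)\psi\Bigl(x-\frac{x^{r+1}}{dy}\Bigr)=\frac{q\,G(\chi_1^{r+1})}{\chi_1(d)G(\chi_1)}.$$
By Lemma 1.2 (2), $\Gamma(\cW\otimes\cL_{\chi_1})=\Pi_{r+1}G(\chi_1^{r+1})/G(\chi_1)$. The determinant of $\cW\otimes\cL_{\chi_1}$ at $0$ is $\rho\chi_1^r$. Taking $\chi_1=\rho^n\chi^d$ and applying $[d]_*$, we get
$$E(\cG\otimes\cL_\chi)=\frac{\alpha\rho(d)q}{\Pi_{r+1}\Pi_d^r}=1.$$

All slopes of $\cG$ are $1/n$. So $\det\cG$ is tame, and it is geometrically trivial because $\det\tau=(-1)^{n(r+1)}=1$. The same holds for $\Kl_n$ ([K1] 4.1.1, 7.4.3). Katz's theorem ([K2] 8.6.3) says that two representations of $I_\infty$ of rank $n\geq2$, with all slopes $1/n$ and equal determinants, are multiplicative translates of each other. So $\cG$ agrees on $I_\infty$ with the pull-back of $\Kl_n$ by $t\mapsto at$, for some $a\in\F^*$.

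These representations of $I_\infty$ are irreducible. Over $\F_q(a)$ the two sheaves therefore differ on $D_\infty$ by a twist $\lambda^{\deg}$. Comparing $E$ gives $1=\lambda\chi(a)^{-1}$ for all $\chi$. Hence $a=1$ and $\lambda=1$.

\sect{2. The degrees and the bad factors}

Put $W=\Sym^k\cG$. By Theorem 1.1, $P_\infty$ can be computed from $W$. By the Grothendieck--Ogg--Shafarevich formula, $\deg L_k=\Sw(W)$.

Assume $r>1$ until Lemma 2.3. Over $\F$, on the cover $t=s^N$, we have
$$W=\bigoplus_jW_j,\qquad W_j=\bigotimes_{y\in\mu_d}\Sym^{j(y)}V_y.$$
The sums over balanced and over unbalanced types descend to sheaves $W^{\rm b}$ and $W^{\rm u}$ on $\Gm$ over $\F_q$. We shall use the identity
$$r^{2m+1}e_{\sigma-1-m}=e_m+d(R-1)/N\qquad(0\leq m<\sigma).\eqno(2.1)$$

\hd{Lemma 2.1.} If $j$ is unbalanced, all slopes of $W_j$ on the $s$-line equal $1+r^{-2m(j)-1}$. If $j$ is balanced, $W_j$ is geometrically a sum of sheaves $\cL_\psi(\theta s)$ with $\theta\in\F_R$.

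\hd{Proof.} The cover $s=w-w^R$ lies over $\pi$, with $v=w^N$. By Lemma 1.3 (2), on this cover $W_j$ is geometrically a multiple of
$$\cL_\psi\Bigl(d\sum_{m=0}^{\sigma-1}(-1)^mS_m(j)w^{1+r^{2m+1}}\Bigr).$$
The sequence $S_m(j)$ has period $\sigma$, and $S_{\sigma-1-m}(j)^{r^{2m+1}}=S_m(j)$ by (2.1). If $j$ is unbalanced, the polynomial therefore has degree $1+r^{2\sigma-2m(j)-1}$, and (1.2) applies. If $j$ is balanced, $W_j$ is a representation of the Galois group $\F_R$ of the cover.

\hd{Lemma 2.2.} On the $s$-line, the trivial sheaf occurs in $W^{\rm b}$ with multiplicity $b_k$.

\hd{Proof.} Let $H$ be the geometric monodromy group of $V_1$. This sheaf is irreducible, since it has rank $r$ and slope $1+1/r$. By Lemma 1.3 (1), the scalars in $H$ are $p$-th roots of unity, and $H$ modulo scalars is a quotient of $\{a:a^{r^2}=-a\}$. That group has order $r^2$. Hence it equals $H$ modulo scalars, and every non-scalar $h\in H$ has trace $0$. It follows that $\det(1-hX)=(1-h^pX^p)^{r/p}$ for such $h$.

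To find the scalar $h^p$, let $h$ lie over $a$, and put $U(x)=x+x^p+\cdots+x^{r/p}$. On the curve $u^p-u=db^{r+1}$, the element $h$ acts by
$$(b,u)\mapsto(b+a,\ u-U(da^rb)+{\rm const}).$$
So $h^p$ adds $-\binom p2U(da^{r+1})$ to $u$. Thus $h^p=1$ for odd $p$, and $h^p=\psi(\Tr_{\F_r/\F_2}a^{r+1})$ for $p=2$.

Now let $\gamma$ be an element of the fundamental group of the $s$-line acting by $w\mapsto w+a$, with $a\in\F_R$. If $\xi^{r+1}=y$, then $V_y$ is geometrically the pull-back of $V_1$ by $s\mapsto\xi s$. Moreover $b=\sum_{i<\sigma}(-1)^i(\xi w)^{r^{2i}}$ solves $b+b^{r^2}=\xi s$. Hence $\det(1-\gamma X,V_y)=Z_{a,y}(X)$ if $a_y\neq0$, while $\gamma$ acts on $V_y$ by a scalar $c_y(\gamma)\in\mu_p$ if $a_y=0$. For balanced $j$ we obtain
$$\Tr(\gamma,W_j)=c(\gamma)\prod_y[X^{j(y)}]Z_{a,y}(X)^{-1},\qquad c(\gamma)=\prod_{a_y=0}c_y(\gamma)^{j(y)}.$$

The product of coefficients vanishes unless $a$ lies in the $\F_{r^2}$-space
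$$K=\{a\in\F_R: a_y=0\text{ whenever }p\nmid j(y)\}.$$
On the inverse image of $K$, the function $c$ is a character. It factors through $K$ because $W_j$ is trivial on the $w$-line. It is invariant under $\mu_{r+1}$ because each $V_y$ is. For $1\neq\eta\in\mu_{r+1}$, multiplication by $\eta-1$ is bijective on $K$, so $c=1$. Averaging over $a$ gives (0.1).

\hd{Proof of Theorem 0.1.} The Swan conductor of $W$ on the $s$-line is $N\,\Sw(W)$. By Lemmas 2.1 and 2.2 it equals
$$\sum_{j\ \rm unbalanced}n_j(1+r^{-2m(j)-1})+\dim\Omega_k-b_k.$$
This gives the first formula.

The stalk of $W^{\rm b}$ at $s=0$ is $\Omega_k$, and a generator of $\mu_N$ acts on it by $\tau$. Decompose this stalk according to $\theta\in\F_R$. The part with $\theta=0$ is the space $W^{\rm t}$ of wild inertia invariants of $W$ at $\infty$. It has dimension $b_k$, and $W^{I_\infty}=(W^{\rm t})^{\mu_N}$. The group $\mu_N$ permutes the nonzero $\theta$ freely. This gives the second formula.

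\hd{Proof of Theorem 0.2 (2).} Let $Q=q^l$ and $c\in\F_Q^*$. Pull $W^{\rm b}$ back by $t=cs^N$ and extend it to $\A$. By (1.1), its trace at $s\in\F_Q$ is $\alpha^{kl}\sum_j\prod_yh_{j(y)}(y,s)$. By Lemma 2.1 it has $H^1_c=0$ and $H^2_c=W^{\rm t}(-1)$. So the sum of these traces over $s$ is $Q\,\Tr(\xi_cF^l,W^{\rm t})$, where $\xi_c\in\mu_N$ represents the Kummer class of $c$.

The map $\F_Q^*\to H^1(\F_Q,\mu_N)$ is a surjective homomorphism. Averaging over $c$ therefore amounts to averaging over $\mu_N$. We obtain $\Tr(F^l,W^{I_\infty})=\alpha^{kl}A(q^l)$, which is the asserted formula.

Suppose $\F_R\subset\F_q$, and let $y\in\mu_d$. The Frobenius eigenvalues on $(V_y)_0$ are $\alpha\rho(y)^n\chi(-dy)G(\chi)$, where $\chi\neq1$ and $\chi^{r+1}=1$. Both $y$ and $-d$ are $(r+1)$-th powers. By Stickelberger's theorem, $G(\chi)=\pm r$ over $\F_{r^2}$. As $\sigma$ is even, $G(\chi)=q^{1/2}$ over $\F_q$, and $\alpha=q^{(n-2)/2}$. So Frobenius acts on $W^{\rm t}$ by the scalar $q^{k(n-1)/2}$. For general $q$, apply this over the extension of degree $\log_pR$.

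\hd{Lemma 2.3.} Let $\phi$ be a polynomial, and let $\cA=[d]_*(\cL_\psi(\phi)\otimes\cL_\rho^i\otimes\beta^{\deg})^{\oplus r}$. Then $\Sym^k\cA$ is a direct sum over the Frobenius orbits of classes. If an orbit has length $f$ and $z$ is a representative defined over $\F_{q^f}$, its summand is the direct image of
$$\cL_\psi\Bigl(\sum_{a=1}^k\phi(\lambda z_a)\Bigr)\otimes\cL_\rho^{ik/d(z)}\otimes\bigl(\rho(\langle z\rangle)^i\beta^{kf}\bigr)^{\deg}$$
from $\Gm$ over $\F_{q^f}$, with coordinate $u=\lambda^{d(z)}$, under the map $u\mapsto z_1^du^{d/d(z)}$.

\hd{Proof.} The stalk of $\Sym^k\cA$ at $t$ is the sum, over the configurations with $z_a^d=t$, of the tensor product of the $k$ lines at the points $z_a$. The configurations in the class of $z$ are the $\lambda z$. They are parametrized by $u$, and $\langle\lambda z\rangle=\langle z\rangle u^{k/d(z)}$.

\hd{Proof of Theorem 0.2 (1).} Apply Lemma 2.3 to $\cG$. A summand has inertia invariants at $\infty$ exactly when $\sum z_a=0$ and $(n-1)k/d(z)$ is even. It then contributes the stated factor.

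\sect{3. The functional equation}

\noindent{\bf Proof of Theorem 0.3 (1).} There is a perfect pairing, with values in $\Ql(1-n)$, between $\Kl_n$ and its pull-back by $t\mapsto(-1)^nt$. It is unique up to a scalar, and it is alternating for even $n$ ([K1] 4.1.3, 4.2.1). For odd $n$ it is symmetric. Indeed, it is symmetric up to a sign, and this sign is also that of the induced pairing on the geometrically constant sheaf $\det\Kl_n$.

So $H^1(\PP,\iota_*\Sym^k\Kl_n)$ carries a perfect $(-1)^\omega$-symmetric pairing with values in $\Ql(-\omega)$. This gives the functional equation, with $\varepsilon=\det(-q^{-\omega/2}F)$. If $\omega$ is odd, then $\varepsilon=1$.

\bigskip
From now on $n$ is even and $k$ is odd. Write $x\sim y$ if $x/y$ is a positive real number. When $r=1$, we define $W^{\rm b}$ and $W^{\rm u}$ by types as before. Then $W^{\rm b}$ is geometrically constant on the $s$-line.

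On the $s$-line the geometric monodromy group of $\cG$ is a $p$-group. It equals the image of inertia at $\infty$, since $\PP$ has no nontrivial \'etale cover. Hence $D_\infty$ and $\pi_1(\Gm)$ have the same image in the automorphisms of $\cG$. By Theorem 1.1, $\cG$ therefore has an alternating form with values in $\Ql(1-n)$. So $W$, $W^{\rm b}$ and $W^{\rm u}$ are symplectic.

Let $\cA$ be one of these three sheaves. Its local and global invariants are symplectic, so Frobenius has positive determinant on them. Thus
$$C(\cA)\sim\det(F,H^1(\PP,\iota_*\cA)).\eqno(3.1)$$
The same holds for $\Sym^k\Kl_n$, by the formula for $P_0$. That sheaf has $\Gamma=1$, so Theorem 1.1 and Lemma 1.2 (1) give
$$(-1)^\delta\varepsilon\sim E(W)=E(W^{\rm b})E(W^{\rm u}).\eqno(3.2)$$
By Lemma 2.1, $H^1(\PP,\iota_*W^{\rm b})=0$. Hence $C(W^{\rm b})\sim1$.

\hd{Lemma 3.1.} If $p$ is odd, then $\Gamma(W^{\rm b})\sim\rho((-1)^{c_k/2}\Delta_k)$. If $p=2$, then $\Gamma(W)\sim(\frac q{\Delta'_k})$.

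\hd{Proof.} The trace of a power of $\tau$ on $\Omega_k$ is a sum, over the types it fixes, of products of traces of $\mu_{r+1}$ on symmetric powers of $(V_y)_0$. These traces are integers. So, as a virtual representation of $I_0$, we have $W^{\rm b}=\sum_{m|N}l_m[m]_*\Ql$ with $l_m\in{\bf Z}$. Then $\Delta_k=\prod m^{l_m}$ and $c_k=\sum(m-1)l_m$. The number $c_k$ is even because $W^{\rm b}$ is symplectic. For odd $p$ we get
$$\Gamma(W^{\rm b})=\prod\Pi_m^{l_m}=\rho(\Delta_k)g^{c_k},$$
and $g^2=\rho(-1)q$. The same argument applies to $W$ when $p=2$.

\hd{Proof of Theorem 0.3 (3).} Put $H=H^1(\PP,\iota_*W^{\rm u})$. The averaging argument of \S2 gives $\Tr(F^l,H)=-(q\alpha^k)^lA'(q^l)$. So $\nu$ is the multiplicity of the eigenvalue $q^{\omega/2}$ on $H$. Since $H$ is orthogonal, $\det(F,H)\sim(-1)^{\dim H-\nu}$. Modulo $2$ we have $\dim H\equiv\Sw(W)\equiv\delta+\deg P_0$, because the other terms in the Euler characteristics are dimensions of symplectic spaces. Now use (3.1), (3.2) and Lemma 3.1.

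\bigskip
Assume now that $p$ is odd. It remains to compute $E(W^{\rm u})$. Let $W^\flat$ be the unbalanced part of $\Sym^k\cG^\flat$. For $r=1$ we put $\cG^\flat=\cG$ and $\varphi(z)=nz$.

\hd{Lemma 3.2.} If $r>1$, then $E(W^{\rm u})\sim\rho(-1)^{\Sw(W^{\rm u})}E(W^\flat)$.

\hd{Proof.} The map $\pi$ is \'etale at $0$, so $\Gamma(W^{\rm u})=\Gamma(W^\flat)$. Also (3.1) holds for $W^\flat$.

On the $s$-line all slopes of $W^{\rm u}$ exceed $1$. So the spaces $H_\theta=H^1_c(\A,W^{\rm u}\otimes\cL_\psi(\theta s))$ form a lisse $\mu_N$-equivariant sheaf on the affine $\theta$-line. Its rank $N\,\Sw(W^{\rm u})-\rk W^{\rm u}$ is even. Away from $\theta=0$ it descends to a sheaf ${\cal H}$ on $\Gm$, with coordinate $\theta^N$. The duality between $H_\theta$ and $H_{-\theta}$ makes ${\cal H}$ orthogonal, since $-1\in\mu_N$. Hence, up to a Tate twist,
$$\det{\cal H}=\cL_\rho^i\otimes(\pm1)^{\deg},$$
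where $(-1)^i$ is the determinant of a generator of $\mu_N$ on $H_0$.

By the Grothendieck--Ogg--Shafarevich formula, $H^1_c(\Gm,W^{\rm u})$, computed on the $s$-line, is $\Sw(W^{\rm u})$ times the regular representation of $\mu_N$. It is an extension of $H_0$ by the stalk at $s=0$, which is symplectic. Since $N$ is even, $i\equiv\Sw(W^{\rm u})$ (mod $2$).

The cohomology $H^1_c$ of $W^{\rm u}$ on the cover $s=w-w^R$ is $\bigoplus_{\theta\in\F_R}H_\theta$. Taking $\mu_N$-invariants gives
$$H^1(\PP,\iota_*W^\flat)=H^1(\PP,\iota_*W^{\rm u})\oplus\bigoplus_{x^{(R-1)/N}=1}{\cal H}_x.$$
The number of points $x$ is even, their product is $-1$, and ${\cal H}$ has even rank. So the determinant of Frobenius on the last sum is $\sim\rho(-1)^i$.

\hd{Lemma 3.3.} Put $\beta=\rho((-1)^{(r-1)/2}2d)g^{n-1}$. Then $E(W^\flat)$ is unchanged if we replace $\cG^\flat$ by $[d]_*(\cL_\psi(\varphi)\otimes\cL_\rho\otimes\beta^{\deg})^{\oplus r}$.

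\hd{Proof.} For $r=1$ the two sheaves coincide. Let $r>1$. Apply Lemma 1.2 (4) to $\cL_\psi(at)\otimes[r+1]_*\Ql$. The sign of Frobenius on the roots of $x^{r+1}=1/a$ is $\rho((-1)^{(r-1)/2}a)$. So
$$\det\bigl(F,H^1_c(\A,\cL_\psi(ax^{r+1}))\bigr)=\Pi_{r+1}\,\rho((-1)^{(r-1)/2}a).$$
Taking $a=-1/(dz)$, we find $\det\cT=(\cL_\rho\otimes\beta^{\deg})^{\otimes r}$.

Group the summands of $W^\flat$ by types up to scaling. Then $W^\flat$ is a sum of direct images, under Kummer maps and constant field extensions, of sheaves $\cL_\psi(\phi)\otimes\cT'$. Here $\phi$ has odd degree prime to $p$ and depends only on the type $j$. The sheaf $\cT'$ is tame, with stalks $\bigotimes_y\Sym^{j(y)}\cT_y$. This tensor product is a representation of the stabilizer of $j$ in ${\rm GL}_r\wr S_d$, and its determinant is trivial on ${\rm SL}_r^d$. Hence $\det\cT'$ depends only on $\det\cT$ and $r$. By Lemma 1.2 (2)--(4), so does $E(W^\flat)$.

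\hd{Proof of Theorem 0.3 (2).} By (3.2) and Lemma 3.1, we must show that
$$E(W^{\rm u})\sim{\rm sgn}(F,Y_k)\,\rho\Bigl(\prod_{z\in Y_k}(-1)^{(k-1)/2}\langle z\rangle\Bigr).\eqno(3.3)$$
We apply Lemmas 3.2, 3.3 and 2.3, and compare the contributions of one Frobenius orbit of unbalanced classes, of length $f$. Let $z$ be a representative defined over $\F_{q^f}$. In the rest of the proof, $\rho$, $g$ and $\beta$ are taken over $\F_{q^f}$.

Put $m=m(z)$ and $d'=d(z)$. Put $m'=\sigma-1-m$ if $r>1$, and $m'=0$ if $r=1$. The numbers $d'$, $e=e_m/d'$ and $e'=e_{m'}/d'$ are odd integers. By (2.1) and the choice of $\sigma$,
$$e\equiv e'\ ({\rm mod}\ p),\qquad e\equiv re'\ ({\rm mod}\ 4),\qquad \rho(S_{m'}(z))=\rho(S_m(z)).\eqno(3.4)$$

The polynomial in Lemma 2.3 has only terms of odd degree in $u$, and its leading term is $(-1)^{m'}dS_{m'}(z)u^{e'}$. By Lemma 1.2, the orbit contributes to $E(W^\flat)$ a positive multiple of
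$$(-1)^{f-1}\cdot\rho\bigl((-1)^{m'}e'dS_{m'}(z)\bigr)\cdot\bigl(\rho(\langle z\rangle)\beta^k\bigr)^{e'}\cdot\rho(2)g^{1-d/d'}.$$
The total exponent of $g$ is $(n-1)ke'+1-d/d'$, which is congruent to $ke'-1$ modulo $4$. Using (3.4), the contribution is
$$\sim(-1)^{f-1}\rho\bigl((-1)^{m'+(k-1)/2+(e-1)/2}\,e\,S_m(z)\langle z\rangle\bigr).\eqno(3.5)$$

Suppose $r>1$. By Lemma 2.1, $\Sw(W^{\rm u})$ is the sum of the numbers $e/r^{2m+1}$ over all unbalanced classes. Its parity is thus that of the number of these classes. So Lemma 3.2 supplies one more factor $\rho(-1)$ for each orbit. Since $m'\equiv m+1$ (mod $2$), this replaces $m'$ by $m$ in (3.5). If $r=1$, we have $m'=m$ already.

On the other side, the points of $Y_k$ in the class of $z$ are the $e$ roots of $u^e=((-1)^mS_m(z))^{-1}$. Computing the discriminant shows that the Frobenius of $\F_{q^f}$ permutes them with sign $\rho((-1)^{(e-1)/2}e)$. Passing to the whole orbit and to $\F_q$ multiplies this sign by $(-1)^{f-1}$. The product of $(-1)^{(k-1)/2}\langle z\rangle u^{k/d'}$ over these roots equals $(-1)^{m+(k-1)/2}S_m(z)\langle z\rangle$ up to a square. So the orbit contributes (3.5), with $m$ in place of $m'$, to the right side of (3.3). This proves (3.3).

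\sect{4. The Newton polygon}

In this section $n$ is a power of $p$ and $p\nmid k$, and we discard the notation of \S\S1--3. The reciprocal roots over $\F_q$ are powers of those over $\F_p$, so we take $q=p$. We use Dwork's theory in the form given in [AS]. As in [W], the problem reduces to the invertibility of certain matrices modulo $p$.

Let $\Lambda$ be the group of Laurent monomials in variables $x_{ij}$ ($1\leq i\leq k$, $1\leq j\leq n$), subject to the relations that $t=\prod_jx_{ij}$ does not depend on $i$. It is free of rank $\omega$, and $S_k$ acts on it through the index $i$. Each $u\in\Lambda$ is uniquely of the form $t^c\prod x_{ij}^{u_{ij}}$, with $\min_ju_{ij}=0$ for all $i$. Those with $c\geq0$ form the monoid $\Lambda_+$ generated by the $x_{ij}$. Grade ${\cal R}={\bf Z}_p[\Lambda_+]$ by $\deg x_{ij}=1$, and let $\widehat{\cal R}$ be its completion for this grading.

Let ${\cal E}(x)=\exp(\sum_{m\geq0}x^{p^m}/p^m)$ be the Artin--Hasse series. Let $\Psi$ be the linear map that sends $u^p$ to $u$ and kills the monomials that are not $p$-th powers. Put $U(h)=\Psi(h\prod{\cal E}(x_{ij}))$.

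\hd{Lemma 4.1.} For every $a\geq0$, the map ${\cal R}_{\leq a}\to\widehat{\cal R}/\widehat{\cal R}_{>a}$ induced by $U$ is bijective.

\hd{Proof.} We may work modulo $p$. Let $\theta_1,\ldots,\theta_\omega$ be a basis of ${\rm Hom}(\Lambda,\F_p)$, acting as the derivations $u\mapsto\theta_l(u)u$. Put $f_l=\theta_l(\sum x_{ij})$ and $D_l=\theta_l+f_l$. We have $\Psi\theta_l=0$ and $x{\cal E}'/{\cal E}=\sum_mx^{p^m}$. Expanding $\Psi\theta_l(h\prod{\cal E}(x_{ij}))=0$ gives
$$U(D_lh)=-(f_l+f_l^p+f_l^{p^2}+\cdots)\,U(h).\eqno(4.1)$$

The ideal $J=(f_1,\ldots,f_\omega)$ is generated by the $x_{ij}-x_{ij'}$ and $\sum_ix_{i1}$. Let $y_i$ be the image of $x_{ij}$ modulo $J$. Since $n$ is a power of $p$, we have $kt=\sum y_i^n=(\sum y_i)^n=0$ in the quotient. Hence $t\in J$. The quotient therefore has a basis ${\cal M}$ consisting of monomials $\prod_ix_{i1}\cdots x_{ia_i}$ with $0\leq a_i<n$.

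The ring $\F_p[\Lambda_+]$ is a graded complete intersection of dimension $\omega$, so it is free over $\F_p[f_1,\ldots,f_\omega]$ with basis ${\cal M}$. Thus the elements $f^bm$, with $m\in{\cal M}$ and $|b|+\deg m\leq a$, form a basis of the part of degree at most $a$. So do the elements $D^bm$, which have the same top terms.

Let $m=\prod x_{ij}^{m_{ij}}\in{\cal M}$, and let $u=\prod x_{ij}^{u_{ij}}$ be a monomial not divisible by $t$ that occurs in $U(m)$. The ways of writing $u^p/m$ as a product of the $x_{ij}$ have exponents $pu_{ij}-m_{ij}+c_i\geq0$, with $\sum c_i=0$. For each $i$ some $u_{ij}$ is $0$. So every $c_i\geq0$, and hence every $c_i=0$. Since $m_{ij}\in\{0,1\}$, it follows that $m$ divides $u$. For $u=m$ the coefficient is $((p-1)!)^{-\deg m}=\pm1$. As $t\in J$, we conclude that
$$U(m)\equiv\pm m+(\text{terms of higher degree})\pmod J.$$

By (4.1), $U(D^bm)$ is then $\pm f^bm$ plus a combination of elements $f^{b'}m'$ for which either $|b'|>|b|$, or $b'=b$ and $\deg m'>\deg m$. The matrix of our map in these two bases is triangular, with diagonal entries $\pm1$.

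\hd{Proof of Theorem 0.4.} Let $\gamma$ be a root of $\sum\gamma^{p^m}/p^m=0$ of valuation $1/(p-1)$. Let ${\cal B}$ be the Banach space with orthonormal basis $\gamma^{\deg u}u$, for $u\in\Lambda_+$. Put $\Phi(h)=\Psi(h\prod{\cal E}(\gamma x_{ij}))$. The matrix of $\Phi$ is that of $U$, with row $u$ multiplied by $\gamma^{(p-1)\deg u}$.

Let $X$ be a ${\bf Z}_p[S_k]$-lattice. The bijection in Lemma 4.1 is $S_k$-equivariant, so it remains bijective after tensoring with $X$ and taking invariants. Choose a homogeneous basis of $({\cal R}\otimes X)^{S_k}$. The principal minor of $\Phi$ on the degrees $\leq a$ then has valuation equal to the sum of the degrees of its rows. Every other principal minor of the same size has larger valuation. Consequently the slopes of $\det(1-T\Phi,({\cal B}\otimes X)^{S_k})$ are integers, and the slope $a$ has multiplicity $\rk({\cal R}_a\otimes X)^{S_k}$.

Let $\sigma\in S_k$. Sum Dwork's splitting function over the Teichm\"uller points of the torus ${\rm Hom}(\Lambda,\Gm)$ that satisfy $x^{p^l}=\sigma x$. By orthogonality of characters the result is $\det(p^l-\sigma,\Lambda)\Tr(\sigma\Phi^l)$. It is also the sum, over $t\in\F_{p^l}^*$, of a product of Kloosterman sums, one over $\F_{p^{lc}}$ for each cycle of $\sigma$ of length $c$. That sum is
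$$(-1)^{k(n-1)}{\rm sgn}(\sigma)^{n-1}\sum_t\Tr(\sigma F_t,\Kl_n^{\otimes k}).$$
Since $\det(\sigma,\Lambda)={\rm sgn}(\sigma)^{n-1}$, we get
$$\sum_t\Tr(\sigma F_t,\Kl_n^{\otimes k})=-\det(1-p^l\sigma,\Lambda)\Tr(\sigma\Phi^l).$$
Averaging over $\sigma$ gives
$$L_k(T)=\prod_{i=0}^\omega\det\bigl(1-p^iT\Phi,({\cal B}\otimes\wedge^i\Lambda)^{S_k}\bigr)^{(-1)^i}.$$

The generating series for the multiplicities of the slopes of $L_k$ is therefore
$$\frac1{k!}\sum_\sigma\det(1-x\sigma,\Lambda)\sum_a\Tr(\sigma,{\cal R}_a)x^a.$$
With $c$ running over the cycle lengths of $\sigma$, the term indexed by $\sigma$ is
$$(1-x)\prod_c(1-x^c)^{n-1}\cdot\frac1{1-x^n}\prod_c\frac{1-x^{nc}}{(1-x^c)^n}=\frac{1-x}{1-x^n}\prod_c\frac{1-x^{nc}}{1-x^c}.$$
The average of the last product is the complete symmetric function of degree $k$ in $1,x,\ldots,x^{n-1}$. This equals $\prod_{a=1}^{n-1}(1-x^{k+a})/(1-x^a)$, and the theorem follows.

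\bigskip
For $s\in{\bf Z}_p$, let $L(n;s,T)$ be the coefficientwise limit of $L_k(T)$ as $k$ tends to infinity and, $p$-adically, to $s$. The slopes of this function were also asked for in [FW1].

\hd{Corollary 4.2.} Suppose $n$ is a power of $p$ and $s\in{\bf Z}_p^*$. Then $L(n;s,T)$ is entire and has integral slopes. The multiplicity of the slope $i$ is the number of partitions of $i$ with all parts in $\{2,\ldots,n\}$.

\hd{Proof.} By Theorem 0.4, for $k\geq a$ prime to $p$, the part of the Newton polygon of $L_k$ with slopes $\leq a$ is the one described. The remaining slopes are at least $a+1$. Both properties pass to the limit.

\bigskip\bigskip
\noindent{\bf References}
\bigskip

\parindent=0pt\parskip=4pt
[AS] A. Adolphson and S. Sperber, {\it Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. 130 (1989), 367--406.

[D1] P. Deligne, {\it Applications de la formule des traces aux sommes trigonom\'etriques}, in SGA $4\frac12$, Lecture Notes in Math. 569, 168--232.

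[D2] P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IHES 52 (1980), 137--252.

[D3] P. Deligne, {\it Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math. 349, 501--597.

[DH] P. Deligne and G. Henniart, {\it Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$}, Invent. Math. 64 (1981), 89--118.

[FSY] J. Fres\'an, C. Sabbah and J.-D. Yu, {\it Hodge theory of Kloosterman connections}, Duke Math. J. 171 (2022), 1649--1747.

[FW1] L. Fu and D. Wan, {\it $L$-functions for symmetric products of Kloosterman sums}, J. Reine Angew. Math. 589 (2005), 79--103.

[FW2] L. Fu and D. Wan, {\it Trivial factors for $L$-functions of symmetric products of Kloosterman sheaves}, Finite Fields Appl. 14 (2008), 549--570.

[FW3] L. Fu and D. Wan, {\it Functional equations of $L$-functions for symmetric products of the Kloosterman sheaf}, arXiv:0812.4994.

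[G] Y. Gao, {\it Local monodromy of Kloosterman sheaves, $L$-functions and orthogonal simple wild parameters}, arXiv:2612.05385.

[H] C. D. Haessig, {\it Kloosterman sums and Hecke polynomials in characteristics 2 and 3}, arXiv:2012.00570.

[HS] C. D. Haessig and S. Sperber, {\it Symmetric power $L$-functions of the hyper-Kloosterman family}, arXiv:2402.13051.

[IT] N. Imai and T. Tsushima, {\it Local Galois representations of Swan conductor one}, Pacific J. Math. 326 (2023), 37--83.

[K1] N. Katz, {\it Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Princeton University Press 1988.

[K2] N. Katz, {\it Exponential Sums and Differential Equations}, Princeton University Press 1990.

[K3] N. Katz, {\it Rigid local systems on $\A$ with finite monodromy}, Mathematika 64 (2018), 785--846.

[L] G. Laumon, {\it Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IHES 65 (1987), 131--210.

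[Q] Y. Qin, {\it $L$-functions of Kloosterman sheaves}, arXiv:2305.04882.

[W] D. Wan, {\it Newton polygons of zeta functions and $L$ functions}, Ann. of Math. 137 (1993), 249--293.

[WY] B. Wei and L. Yang, {\it Infinite symmetric power $L$-functions of the hyper-Kloosterman family}, arXiv:2512.02388.

[Y] Z. Yun, {\it Galois representations attached to moments of Kloosterman sums and conjectures of Evans}, Compos. Math. 151 (2015), 68--120.

\end{document}
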